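\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\newcommand{\DD}{\mathfrak D^{s,k}_q}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{{\rm BMO}}

\begin{document}

\title{\bf\Large Endpoint Fractional Gagliardo--Nirenberg Inequalities:
Pointwise Estimates, All Rearrangement Invariant Targets, and Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize all triples $(X,Y,B)$ of rearrangement invariant Banach
function spaces for which the fractional Gagliardo--Nirenberg inequality
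$\|\DD f\|_B\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s$ holds. There is no
restriction on the spaces or on $k\in\mathbb N$, $s\in(0,1)$, and
$q\in[1,\infty)$, and $X$ may be replaced by BMO. In particular, the
Calder\'on--Lozanovski\u{\i} space $X^{1-s}Y^s$ is a target if and only if its
upper Boyd index is less than $\frac1q+\frac{sk}n$ and, when $k=1$, that of
$(X')^{1/2}Y^{1/2}$ is less than $1$. The main tool for $k\ge2$ is a pointwise
estimate that remains effective on $L^1$, which answers a question of Hu, Li,
Yang, and Yuan. We also find the order of the best constant as $s\to1^-$.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequalities of Gagliardo \cite{Gag} and Nirenberg \cite{Nir} bound an
intermediate derivative of a function in terms of the function and a higher
derivative. For fractional Sobolev norms built on Lebesgue spaces, their exact
range was found by Brezis and Mironescu \cite{BM18}, building on work of Cohen
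et al.\ \cite{CDDD}. This range omits interpolation between $L^\infty$ and
$W^{1,1}$. Versions with a BMO norm can be found in \cite{VS}.

In more general spaces, the usual route is a pointwise bound by maximal
functions \cite{Kal,MS}, which loses the spaces close to $L^1$. For derivatives
of integer order, Le\'snik, Roskovec, and Soudsk\'y \cite{LRS} replaced the
maximal operator by averaging operators and thus reached all rearrangement
invariant Banach function spaces (for short, \emph{r.i.\ spaces}).

The fractional problem concerns the quantity
\[
\DD f(x):=\left[\int_{\R^n}\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh\right]^{1/q},
\qquad k\in\mathbb N,\ s\in(0,1),\ q\in[1,\infty),
\]
where $\Delta^k_h$ is the $k$-th order forward difference, and the inequalities
\begin{align}
\|\DD f\|_B&\le C\|f\|_X^{1-s}\|\nabla^kf\|_Y^s
&&\text{for all } f\in X\cap\dot W^{k,Y},\label{GN}\\
\|\DD f\|_B&\le C\|f\|_{\BMO}^{1-s}\|\nabla^kf\|_Y^s
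&&\text{for all } f\in \BMO\cap\dot W^{k,Y}.\label{GNB}
\end{align}
Here $\dot W^{k,Y}$ consists of all $f\in W^{k,1}_{\rm loc}$ with
$|\nabla^kf|\in Y$. Hu, Li, Yang, and Yuan \cite[Theorem 1.9]{HLYY} proved
\eqref{GN} with $B=X^{1-s}Y^s$, for ball Banach function spaces, when
\begin{equation}\label{old}
p_X,p_Y\in(1,\infty)\quad\text{and}\quad
n\left(\frac{1-s}{p_X}+\frac s{p_Y}-\frac1q\right)<sk.
\end{equation}
The index $p_X$ is the supremum of those $p>1$ for which $X^{1/p}$ is a ball
Banach function space on which the maximal operator is bounded. They also
proved \eqref{GNB} under a similar assumption, and showed that their targets
are optimal among r.i.\ spaces. In \cite[Remark 1.4(iii)]{HLYY} they asked for
a pointwise principle, like that of \cite{LRS}, that reaches the endpoint
spaces. The diagonal case $X=Y$, with some endpoint spaces, was treated in
\cite{HLYY0}.

In this article we give such a principle, and we replace \eqref{old} by
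necessary and sufficient conditions in the class of all r.i.\ spaces.

We need some notation. For $p\in(0,\infty)$ and a cube $Q$, let
$\av f_{p,Q}:=(|Q|^{-1}\int_Q|f|^p)^{1/p}$ and $\av f_Q:=\av f_{1,Q}$, and let
\[
M_pf(x):=\sup_{Q\ni x}\av f_{p,Q},\qquad
M_p^\sharp f(x):=\sup_{Q\ni x}\inf_{c\in\R}\av{f-c}_{p,Q},\qquad M:=M_1.
\]
Let $\mathscr A$ be the class of integral operators $S$ with nonnegative kernel
such that $Sh\le Mh$ and $S^*h\le Mh$ for all $h\ge0$. This class is closed
under countable convex combinations. Its members are contractions on $L^1$ and
$L^\infty$, and hence on every r.i.\ space.

Our first result is the pointwise principle. In it, $0\cdot\infty$ is read as
$\infty$.

\begin{theorem}\label{tP}
Let $k\ge2$ and $f\in W^{k,1}_{\rm loc}$, with $M(|\nabla^kf|)<\infty$ almost
everywhere. There exists $S\in\mathscr A$, depending on $f$, with the following
property. If $s\in(0,1)$, $q\in[1,\infty)$, and $p_1,p_2\in(0,\infty)$ satisfy
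$n(\frac{1-s}{p_1}+\frac s{p_2}-\frac1q)<sk$, then, almost everywhere,
\[
\DD f\le C\big[M^\sharp_{p_1}f\big]^{1-s}\big[M_{p_2}(S|\nabla^kf|)\big]^s,
\]
where $C$ depends only on $n,k,s,q,p_1$, and $p_2$.
\end{theorem}

\begin{remark}
The estimate in \cite[Theorem 1.1(i)]{HLYY} has no operator $S$ and requires
$p_1,p_2\ge1$. The gain here is that $p_1$ and $p_2$ may be less than $1$, in
which case all the operators on the right are bounded on every r.i.\ space.
Theorem \ref{tP} is false for $k=1$, since it would imply \eqref{GN} for
$(X,Y,B)=(L^\infty,L^1,L^{1/s})$ and $q=1$, contrary to Theorem \ref{tZ} below.
\end{remark}

We use the same letter for an r.i.\ space on $\R^n$ and for its representation
on $(0,\infty)$, and $X'$ denotes the associate space. With
$D_\tau h:=h(\cdot/\tau)$ on $(0,\infty)$, the \emph{upper Boyd index} is
\[
\alpha_X:=\inf_{\tau>1}\frac{\log\|D_\tau\|_{X\to X}}{\log\tau}\in[0,1].
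\]
Thus $\alpha_{L^p}=1/p$. The \emph{Calder\'on--Lozanovski\u{\i} space}
$Z_s:=X^{1-s}Y^s$ has the norm
\[
\|h\|_{Z_s}:=\inf\big\{\|u\|_X^{1-s}\|v\|_Y^s:\ |h|\le|u|^{1-s}|v|^s\big\},
\]
and $Y^{1/s}:=(L^\infty)^{1-s}Y^s$. Finally, define $r=r(s)$ by
\[
\frac1r:=\frac1q+\frac{sk}n.
\]
The next two theorems are the main results.

\begin{theorem}\label{tB}
Let $k\in\mathbb N$, $s\in(0,1)$, $q\in[1,\infty)$, and let $X,Y,B$ be r.i.\ spaces.
\begin{enumerate}[\rm(i)]
\item If $k\ge2$, then \eqref{GN} holds if and only if $M_r:Z_s\to B$ is bounded.
\item If $k=1$, then \eqref{GN} holds if and only if $M_r:Z_s\to B$ is bounded
and there is a constant $H$ such that
\begin{equation}\label{H}
\left\|\sum_i\one_{I_i}(t)\,a_i^{1-s}\left[\frac1{t-c_i}\int_{c_i}^tv\right]^s\right\|_B
\le H\left\|\sum_ia_i\one_{I_i}\right\|_X^{1-s}\|v\|_Y^s
\end{equation}
for all finite families of disjoint bounded intervals
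$I_i=(c_i,d_i)\subset(0,\infty)$, all $a_i>0$, and all $v\ge0$.
\item Inequality \eqref{GNB} holds if and only if $M_\rho:Y^{1/s}\to B$ is
bounded, where $\rho:=r$ if $k\ge2$ and $\rho:=\max\{r,1/s\}$ if $k=1$.
\end{enumerate}
\end{theorem}

For the target $Z_s$, these conditions reduce to two indices.

\begin{theorem}\label{tZ}
Let $k,s,q,X,Y$ be as in Theorem \ref{tB}, and let $G:=(X')^{1/2}Y^{1/2}$.
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{GN} holds with $B=Z_s$ if and only if
$n(\alpha_{Z_s}-\frac1q)<sk$ and
\begin{equation}\label{b}
k\ge2\quad\text{or}\quad\alpha_G<1.
\end{equation}
\item Inequality \eqref{GNB} holds with $B=Y^{1/s}$ if and only if
$n(s\alpha_Y-\frac1q)<sk$ and either $k\ge2$ or $\alpha_Y<1$.
\end{enumerate}
In either case, when the conditions hold, the r.i.\ targets are exactly the
r.i.\ spaces into which the stated one embeds.
\end{theorem}

\begin{remark}
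\begin{enumerate}[(i)]
\item If $p_X>1$, then $\alpha_X\le1/p_X$. Moreover,
$\alpha_{Z_s}\le(1-s)\alpha_X+s\alpha_Y$ and
$\alpha_G\le\frac12(\alpha_{X'}+\alpha_Y)$. Hence \eqref{old} implies the
conditions in Theorem \ref{tZ}(i). The converse is far from true; see
Section \ref{sApp}.
\item For $X=L^{p_1}$ and $Y=L^{p_2}$, condition \eqref{b} excludes only
$(k,p_1,p_2)=(1,\infty,1)$, in agreement with \cite{BM18}. For $X=Y$ it always
holds, because then $G=L^2$.
\item Theorem \ref{tB} also covers the critical case $\alpha_{Z_s}=1/r$, where
$Z_s$ is not a target. The resulting weak type bounds are of the kind first
obtained by Fefferman \cite{Fef} for $q=2$.
\end{enumerate}
\end{remark}

Our last result describes the dependence on $s$.

\begin{theorem}\label{tA}
Let $X,Y$ be r.i.\ spaces satisfying $n(\alpha_Y-\frac1q)<k$ and \eqref{b}, and
let $C(s)$ be the best constant in \eqref{GN} with $B=Z_s$. Put $\gamma:=1/q$
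if $\alpha_Y<1$, and $\gamma:=1$ if $\alpha_Y=1$. Then
$C(s)\sim(1-s)^{-\gamma}$ as $s\to1^-$. If also $\alpha_X<1/q$, then
$C(s)\sim s^{-1/q}(1-s)^{-\gamma}$ for all $s\in(0,1)$.
\end{theorem}

\begin{remark}
For r.i.\ spaces, this removes the assumptions $p_X,p_Y>1$ from the estimate
near $s=1$ in \cite[Theorem 1.3(i)]{HLYY}. The change of exponent at $L^1$ is
known in the diagonal case of weighted Lebesgue spaces; see the corrected
version of \cite{HLYY0}, which follows an observation of E.~Lorist. We do not
determine the behaviour as $s\to0^+$ when $\alpha_X\ge1/q$. Outside the class
of r.i.\ spaces, we obtain only sufficient conditions.
\end{remark}

The key step is a packing estimate, Lemma \ref{lpack}. Cubes on which the
oscillation of $f$ is nearly as large as on all their ancestors can be charged
to almost disjoint portions of $|\nabla^kf|$. The reason is that most line
segments avoid a set of small $(n-1)$-dimensional content. This estimate is
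inspired by the good and bad cubes of \cite{CDDD}, whose weighted and higher
order forms appear in \cite{LYYZZ,HLYYZ}. We also use median oscillations
\cite{Str,Ler}, Hedberg's splitting \cite{Hed}, Oru's summation over scales
(see \cite{BM01}), and Maz'ya's truncation method \cite{Maz}. The necessity
proofs use the separated bumps of \cite[Theorem 4.1]{HLYY}, but retain the
tails and boundary layers of the bumps.

Sections \ref{sP}--\ref{sA} contain the proofs of Theorems \ref{tP}, \ref{tB},
\ref{tZ}, and \ref{tA}, in this order. Section \ref{sApp} gives examples.

We close with some conventions. Functions are real valued,
$g:=|\nabla^kf|$, and $\ell(Q)$ is the edge length of $Q$. We write $h^*$ for
the non-increasing rearrangement, $h^{**}(t):=\frac1t\int_0^th^*$, and
$h_1\prec h_2$ if $h_1^{**}\le h_2^{**}$. The symbol $\bigoplus_ih_i$ denotes a
nonnegative function whose distribution function is the sum of those of the
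$h_i$. Implicit constants never depend on $f$.

\section{Proof of Theorem \ref{tP}}\label{sP}

We use the $3^n$ shifted dyadic grids. Every cube lies in a cube of comparable
size from one of them. Fix one such grid $\mathcal D$. The letters $Q,R$ denote
its cubes, and $\widehat R$ is the parent of $R$.

Let $\mathcal P$ be the space of polynomials of degree less than $k$, and let
$P_Q$ be the $L^2(Q)$-orthogonal projection onto $\mathcal P$. Since
$\|P_Qf\|_{L^\infty(Q)}\lesssim\av f_Q$, we have
\[
E_q(Q)=E_q(f,Q):=\av{f-P_Qf}_{q,Q}\sim\inf_{P\in\mathcal P}\av{f-P}_{q,Q}
\]
and $\|P_Rf-P_{\widehat R}f\|_{L^\infty(R)}\lesssim E_1(\widehat R)$.
Telescoping gives, at Lebesgue points $x\in Q$,
\begin{equation}\label{tel}
|f(x)-P_Qf(x)|\lesssim\sum_{x\in R\subset Q}E_1(R).
\end{equation}
Define
\[
A_q^s(x):=\Big\{\sum_{Q\ni x}\big[\ell(Q)^{-sk}E_q(Q)\big]^q\Big\}^{1/q},\qquad
N_q^s(x):=\sup_{Q\ni x}\ell(Q)^{-sk}E_q(Q).
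\]
For each $j\in\mathbb Z$, some grid contains a cube $Q\supset B(x,k2^j)$ with
$\ell(Q)\sim2^j$. For $2^{j-1}<|h|\le2^j$, we have
$|\Delta_h^kf(x)|\lesssim\sum_{i=0}^k|f-P_Qf|(x+ih)$. Integration in $h$ yields
\begin{equation}\label{dy0}
[\DD f(x)]^q\lesssim\sum_{\mathcal D}\sum_{Q\ni x}\ell(Q)^{-skq}
\big[E_q(Q)+|f(x)-P_Qf(x)|\big]^q.
\end{equation}
By \eqref{tel} and Young's inequality for sequences, it follows that
\begin{equation}\label{dy}
\DD f\lesssim s^{-1}\sum_{\mathcal D}A^s_q\quad\text{almost everywhere}.
\end{equation}
The constants in \eqref{dy0} and \eqref{dy} are independent of $s$. Next, if
$0\le s_0<s<s_1\le1$ and $s=(1-\theta)s_0+\theta s_1$, then summing two
geometric series gives
\begin{equation}\label{sum}
\Big\{\sum_{\ell\in2^{\mathbb Z}}
\big[\ell^{-sk}\min\{\ell^{s_0k}a,\ell^{s_1k}b\}\big]^q\Big\}^{1/q}
\lesssim\frac{a^{1-\theta}b^\theta}{[(s-s_0)(s_1-s)]^{1/q}}.
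\end{equation}

Let $\lambda:=2^{-n-2}$, and define the \emph{median oscillation}
\[
\omega(Q):=\inf_{P\in\mathcal P}\big((f-P)\one_Q\big)^*(\lambda|Q|).
\]
By Chebyshev's inequality,
$\omega(Q)\le\lambda^{-1/p}\av{f-P}_{p,Q}$ for all $p>0$ and
$P\in\mathcal P$. Theorem \ref{tP} is a consequence of the following estimate.

\begin{proposition}\label{pkey}
Let $k$ and $f$ be as in Theorem \ref{tP}, and let
$u:=\sup_Q\omega(Q)\one_Q$. There exists $S\in\mathscr A$ such that, for all
$t\in(0,1)$, $q\in[1,\infty)$, and $Q\in\mathcal D$,
\[
E_q(Q)\le C_{n,k,t,q}\,\ell(Q)^{tk}\av{u^{1-t}(Sg)^t}_{r(t),Q}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tP}]
Let $x\in Q$ and $c\in\R$. Separating the cubes that contain $Q$ from those
contained in $Q$, we find that
$u\lesssim M^\sharp_{p_1}f(x)+M_{p_1/2}((f-c)\one_Q)$ on $Q$. The maximal
theorem then gives $\av u_{p_1,Q}\lesssim M_{p_1}^\sharp f(x)$.

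Choose $0<s_0<s<s_1<1$ such that
$\frac{1-t}{p_1}+\frac t{p_2}\le\frac1{r(t)}$ for $t\in\{s_0,s_1\}$. For these
$t$, Proposition \ref{pkey} and H\"older's inequality give
\[
E_q(Q)\lesssim\ell(Q)^{tk}[M^\sharp_{p_1}f(x)]^{1-t}[M_{p_2}(Sg)(x)]^t.
\]
Hence, by \eqref{sum},
\begin{equation}\label{Aq}
A_q^s\lesssim[M^\sharp_{p_1}f]^{1-s}[M_{p_2}(Sg)]^s.
\end{equation}
To finish, apply \eqref{dy} and average the operators $S$ of the $3^n$ grids.
\end{proof}

The proof of Proposition \ref{pkey} needs three lemmas. The first is a local
Sobolev inequality of a familiar type; compare \cite{Hed,DS}.

\begin{lemma}\label{lhed}
Let $t\in(0,1]$ and $h\ge0$. Suppose that, for each $R\subset Q$, the number
$\delta_R\ge0$ satisfies $\delta_R\le\ell(R)^{tk}h$ almost everywhere on $R$.
Then
\[
\Big\langle\sum_{R\subset Q}\delta_R\one_R\Big\rangle_{q,Q}
\lesssim\ell(Q)^{tk}\av h_{r(t),Q},
\]
with a constant depending only on $n,k,q$, and a lower bound for $t$.
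\end{lemma}

\begin{proof}
Write $r=r(t)$ and $b:=\|h\|_{L^r(Q)}$. On $R$ we have
$\delta_R\le\min\{\ell(R)^{tk}h,\ell(R)^{-n/q}b\}$. Summing over the scales
gives $\sum_R\delta_R\one_R\lesssim h^{r/q}b^{1-r/q}$. The $L^q(Q)$ norm of the
right-hand side is $b$.
\end{proof}

The second is a Poincar\'e inequality on a cube with holes.

\begin{lemma}\label{lholes}
There exists $\epsilon_0=\epsilon_0(n)>0$ such that, if finitely many cubes
$R_i\subset Q$ satisfy $\sum_i\ell(R_i)^{n-1}\le\epsilon_0\ell(Q)^{n-1}$, then
\[
\omega(Q)\le C_{n,k}\,\ell(Q)^{k-n}\int_{Q\setminus\bigcup_iR_i}g.
\]
\end{lemma}

\begin{proof}
By scaling, assume that $\ell(Q)=1$. Let $z_i$ be the center of $R_i$. For fixed
$x\in Q$, the set of $y\in Q$ for which the segment $[x,y]$ meets $R_i$ has
measure $\lesssim(\ell(R_i)/|x-z_i|)^{n-1}$. Integrate in $x$ and sum in $i$.
If $\epsilon_0$ is small, the pairs $(x,y)\in Q\times Q$ whose segment meets
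some $R_i$ form a set of measure at most $\lambda/2$.

Let $\widetilde g:=g\one_{Q\setminus\bigcup_iR_i}$, and let $T_x$ be the Taylor
polynomial of $f$ at $x$ of degree $k-1$. For almost every remaining pair,
Taylor's formula gives
\[
|f(y)-T_x(y)|\lesssim\int_0^1\widetilde g((1-t)x+ty)\,dt.
\]
The integral of the right-hand side over $Q\times Q$ is at most
$2^n\int\widetilde g$: integrate first in $x$ if $t\le1/2$, and first in $y$
otherwise. Hence $|f(y)-T_x(y)|\le C\int\widetilde g$ outside a set of pairs of
measure at most $\lambda$. By Fubini's theorem, for some $x$ the exceptional
set of $y$ has measure at most $\lambda$. Take $P=T_x$ in the definition of
$\omega(Q)$.
\end{proof}

For $L\in\mathbb N$, let $\mathcal F_L$ be the family of all $Q$ such that
$\omega(Q)>0$ and
\[
\ell(R)^{-1/2}\omega(R)\le2^L\ell(Q)^{-1/2}\omega(Q)\quad\text{for all }R\supset Q.
\]

\begin{lemma}\label{lpack}
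Let $k\ge2$ and $L\in\mathbb N$. There exist functions $0\le\phi_Q\le\one_Q$,
$Q\in\mathcal F_L$, such that
\[
\sum_{Q\in\mathcal F_L}\phi_Q\lesssim L\quad\text{and}\quad
\omega(Q)\lesssim\ell(Q)^k\av{\phi_Qg}_Q,
\]
with constants depending only on $n$ and $k$.
\end{lemma}

\begin{proof}
Put $\mu(Q):=\ell(Q)^{n-k}\omega(Q)$. If $R\subset Q$ both lie in
$\mathcal F_L$, then
\[
\frac{\mu(R)}{\ell(R)^{n-1}}\ge
2^{-L}\left[\frac{\ell(Q)}{\ell(R)}\right]^{k-3/2}\frac{\mu(Q)}{\ell(Q)^{n-1}}.
\]
Choose an integer $N\sim L$ with $2^{N/2-L}\ge2/\epsilon_0$, and split
$\mathcal F_L$ into $N$ families according to $\log_2\ell(Q)$ modulo $N$. Since
$k\ge2$, in each such family $\mathcal F$ we have
\begin{equation}\label{rec}
\frac{\mu(R)}{\ell(R)^{n-1}}\ge\frac2{\epsilon_0}\,\frac{\mu(Q)}{\ell(Q)^{n-1}}
\quad\text{whenever }R\subsetneq Q.
\end{equation}
It suffices to treat one $\mathcal F$ and to obtain
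$\sum_{Q\in\mathcal F}\phi_Q\le2$. We may assume that $\mathcal F$ is finite.
Indeed, the general case follows by exhausting $\mathcal F$ and taking weak-$*$
limits in $L^\infty$ along a diagonal subsequence.

Let ${\rm ch}(Q)$ consist of the maximal members of $\mathcal F$ strictly inside
$Q$. The sets $U_Q:=Q\setminus\bigcup_{R\in{\rm ch}(Q)}R$ are pairwise disjoint.
If $\sum_{R\in{\rm ch}(Q)}\mu(R)\le2\mu(Q)$, then \eqref{rec} shows that Lemma
\ref{lholes} applies to the cubes in ${\rm ch}(Q)$. Thus, in all cases,
\[
\mu(Q)\le C\int_{U_Q}g+\frac12\sum_{R\in{\rm ch}(Q)}\mu(R).
\]
Iteration gives $\mu(Q)\le C\int\phi_Qg$, where
\[
\phi_Q:=\sum_{j\ge0}2^{-j}\sum_{R\in{\rm ch}^j(Q)}\one_{U_R}\le\one_Q
\]
and ${\rm ch}^j(Q)$ is the $j$-th generation below $Q$ in $\mathcal F$. Each $R$
has at most one $j$-th ancestor, so $\sum_Q\phi_Q\le2$.
\end{proof}

We shall use the following observation several times. If
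$0\le\phi_Q,\psi_Q\le\one_Q$, $\sum_Q\phi_Q\le L$, and $\sum_Q\psi_Q\le L$, then
\begin{equation}\label{ops}
h\mapsto\frac1L\sum_Q\frac{\psi_Q}{|Q|}\int\phi_Qh\quad\text{belongs to }\mathscr A.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pkey}]
We use the Remez inequality \cite{BG}: if $P\in\mathcal P$, $U\subset R$, and
$|U|\ge|R|/2$, then $\|P\|_{L^\infty(R)}\lesssim\sup_U|P|$. It shows that the
infimum defining $\omega(R)$ is attained, say at $\pi_R$. Since
$\lambda|R|+\lambda|\widehat R|\le|R|/2$, it also gives
\[
\|\pi_R-\pi_{\widehat R}\|_{L^\infty(R)}\lesssim\omega(R)+\omega(\widehat R),\qquad
\|\pi_R-f(x)\|_{L^\infty(R)}\lesssim\av{f-f(x)}_R.
\]
Telescoping at Lebesgue points, we obtain
\begin{equation}\label{med}
E_q(Q)\lesssim\av{f-\pi_Q}_{q,Q}\lesssim
\Big\langle\sum_{R\subset Q}\omega(R)\one_R\Big\rangle_{q,Q}.
\end{equation}

With $\phi_Q$ as in Lemma \ref{lpack}, let
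$v_L:=\sup_{Q\in\mathcal F_L}\av{\phi_Qg}_Q\one_Q$. Since $v_L\le Mg<\infty$
almost everywhere, there are disjoint sets $F_Q\subset Q$ such that
$v_L\le2\sum_Q\av{\phi_Qg}_Q\one_{F_Q}$. By \eqref{ops}, $v_L\lesssim LS_Lg$ for
some $S_L\in\mathscr A$. Let $S:=6\pi^{-2}\sum_LL^{-2}S_L$. Then
$S\in\mathscr A$ and $v_L\lesssim L^3Sg$.

Let $x\in R$, with $\omega(R)>0$ and $u(x)<\infty$. Choose $L\in\mathbb N$ such
that $2^{-L}u(x)<\omega(R)\le2^{1-L}u(x)$. Then $R\in\mathcal F_L$. Hence, for
almost every such $x$,
\[
\omega(R)\lesssim[2^{-L}u(x)]^{1-t}[L^3\ell(R)^kSg(x)]^t
\lesssim\ell(R)^{tk}u(x)^{1-t}Sg(x)^t.
\]
The proposition now follows from \eqref{med} and Lemma \ref{lhed}.
\end{proof}

\section{Proof of Theorem \ref{tB}}\label{sB}

We recall some standard facts about r.i.\ spaces.
\begin{enumerate}[(F1)]
\item The norm has the Fatou property, $X''=X$, and
$\|D_\tau\|_{X\to X}\le\max\{1,\tau\}$. If $h_1\prec h_2$, then
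$\|h_1\|_X\le\|h_2\|_X$. The relation $\prec$ is preserved by $\bigoplus$. See
\cite{BS}.
\item One has $(M_ph)^*\sim[(|h|^p)^{**}]^{1/p}$, and $M_p$ is bounded on $X$ if
and only if $\alpha_X<1/p$. For $p<1$, the bound is independent of $X$. See
\cite{BS,Mon}.
\item One has $Z_s'=(X')^{1-s}(Y')^s$ with equal norms, and each $h\in L^1$
factors as $h=uU$ with $\|u\|_X\|U\|_{X'}\le2\|h\|_{L^1}$. See \cite{Loz}.
\end{enumerate}
Splitting $h\ge0$ at height $y$ also gives
\begin{equation}\label{wk}
|\{t:h^{**}(t)>2y\}|\le\frac1y\int_{\{h>y\}}h.
\end{equation}

We first simplify \eqref{H}. Let $H$ be its best constant. Let $H_0$ be the best
constant in the special case
\begin{equation}\label{J}
\left\|\bigoplus_i\frac{a_i^{1-s}b_i^s\one_{(0,m_i)}(t)}{\max\{\epsilon_i,t/m_i\}^s}\right\|_B
\le H_0\Big\|\bigoplus_ia_i\one_{(0,m_i)}\Big\|_X^{1-s}
\Big\|\bigoplus_i\frac{b_i}{\epsilon_i}\one_{(0,\epsilon_im_i)}\Big\|_Y^s,
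\end{equation}
where the sums are finite, $a_i,b_i,m_i>0$, and $\epsilon_i\in(0,1]$. We call
$(a_i,b_i,\epsilon_i,m_i)$ a \emph{block}.

\begin{lemma}\label{lH}
One has $H_0\le H\le4H_0$.
\end{lemma}

\begin{proof}
Only the second inequality needs a proof. Let $m_i:=|I_i|$ and
$v_i:=(v\one_{I_i})^*$. The average in \eqref{H} is at most $v_i^{**}(t-c_i)$.
By (F1), we may assume that each $v_i$ is simple and nonzero.

Let $b_i$ be the mean of $v_i$ over $(0,m_i)$. For each value $\beta\ge b_i$
that $v_i$ takes on a set of measure $\nu>0$, form the block
$(a_i,b_i,b_i/\beta,\nu\beta/b_i)$. Add the block $(a_i,b_i,1,m_i)$. The lengths
of these blocks add up to at most $2m_i$. Using the blocks of all $i$, we see
that the two norms on the right of \eqref{J} are at most
$2\|\sum_ia_i\one_{I_i}\|_X$ and $2\|v\|_Y$.

Now fix $i$, and consider the functions $b_i/\max\{\epsilon,t/m\}$ on $(0,m)$
associated with its blocks. The sum of their distribution functions at $y$
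equals $y^{-1}\int_{\{v_i>y\}}v_i$ if $y\ge b_i$, and is at least $m_i$ if
$y<b_i$. By \eqref{wk}, it dominates the distribution function of
$\frac12v_i^{**}\one_{(0,m_i)}$. Applying \eqref{J} gives the claim.
\end{proof}

\subsection{Sufficiency}

The first step separates the role of $q$ from the summation over scales.

\begin{lemma}\label{lgl}
For every r.i.\ space $B$, one has
$\|A_q^s\|_B\lesssim\|N_q^s\|_B+\|A_1^s\|_B$, with a constant depending only on
$n,k,q$, and a lower bound for $s$.
\end{lemma}

\begin{proof}
By (F1), it suffices to show that
$|\{A_q^s>Cy\}|\le C|\{N^s_q+A^s_1>y\}|$ for all $y>0$. We may assume that
$\Omega:=\{N_q^s>y\}$ has finite measure. Then $\Omega$ is the union of the
family $\mathcal R$ of maximal cubes satisfying $E_q(R)>y\ell(R)^{sk}$. For
$R\in\mathcal R$, maximality gives
$E_q(R)\lesssim E_q(\widehat R)\lesssim y\ell(R)^{sk}$.

Let $\widetilde f:=P_Rf$ on each $R\in\mathcal R$, and $\widetilde f:=f$ outside
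$\Omega$. Let $x\notin\Omega$ and $Q\ni x$. Every $R\in\mathcal R$ that meets $Q$
is contained in $Q$. Telescoping gives
$|\widetilde f-P_Qf|\lesssim y\ell(Q)^{sk}$ almost everywhere on $Q$. Moreover,
$\av{\widetilde f-P_Qf}_Q\lesssim E_1(Q)$, because
$\widetilde f-P_Qf=P_R(f-P_Qf)$ on $R$. Therefore
\[
E_q(Q)^q\lesssim[y\ell(Q)^{sk}]^{q-1}E_1(Q)
+y^q\sum_{R\in\mathcal R,\,R\subset Q}\frac{|R|}{|Q|}\ell(R)^{skq}.
\]
Summing over $Q\ni x$, we obtain
$A_q^s(x)^q\lesssim y^{q-1}A_1^s(x)+y^q\Theta(x)$, where
\[
\Theta:=\sum_{R\in\mathcal R}\sum_{Q\supset R}
\left[\frac{\ell(R)}{\ell(Q)}\right]^{skq}\frac{|R|}{|Q|}\one_Q.
\]
Since $|\{\Theta>1\}|\le\int\Theta\lesssim|\Omega|$, the claim follows.
\end{proof}

In view of \eqref{dy} and Lemma \ref{lgl}, the sufficiency in Theorem \ref{tB}
follows from the next proposition. We abbreviate
$\mathcal N_s:=\|f\|_X^{1-s}\|g\|_Y^s$.

\begin{proposition}\label{psuf}
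Under the conditions in {\rm(i)} or {\rm(ii)} of Theorem \ref{tB},
\[
\|N_q^s\|_B+\|A_1^s\|_B\lesssim\mathcal N_s.
\]
Under the condition in {\rm(iii)}, the same holds with $\|f\|_{\BMO}$ in place
of $\|f\|_X$. Moreover, if $k=1$, $B=Z_s$, and $s\ge1/2$, then
\begin{equation}\label{quant}
\|A_1^s\|_{Z_s}\le C_n\left(H+\frac1{1-s}\right)\mathcal N_s.
\end{equation}
\end{proposition}

\begin{proof}
Since $|h|\le M_rh$, the assumptions imply that $Z_s\hookrightarrow B$, where
$X=L^\infty$ in the BMO case. Also, $Mg<\infty$ almost everywhere, because
$g\in L^1+L^\infty$. We distinguish three cases.

\emph{Case 1: $k\ge2$.} Fix $\tau\in(\frac n{n+sk},1)$. Proposition \ref{pkey}
and \eqref{Aq} give
\[
N_q^s\lesssim M_r\big([M_\tau^\sharp f]^{1-s}[Sg]^s\big),\qquad
A_1^s\lesssim[M^\sharp_\tau f]^{1-s}[M_\tau(Sg)]^s.
\]
Since $M_\tau^\sharp f\le\min\{M_\tau f,\|f\|_{\BMO}\}$, both assertions follow
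from (F2).

\emph{Case 2: $k=1$ and $f\in\BMO$.} By the Poincar\'e inequality and
\eqref{sum},
\[
A_1^s\lesssim\|f\|_{\BMO}^{1-s}(Mg)^s\le\|f\|_{\BMO}^{1-s}M_\rho(g^s).
\]
Put $p:=s\rho\ge1$. Choose $\widetilde q\in[q,\infty)$ such that
$s\widetilde q>1$ and $\frac1{s\widetilde q}\ge\frac1p-\frac1n$. If $rs>1$, one
can take $\widetilde q=q$. If $rs\le1$, one can take
$s\widetilde q=\frac n{n-1}$ for $n\ge2$, and any large $\widetilde q$ for $n=1$.

Let $f^\sharp_Q$ be the dyadic sharp maximal function of $f$ relative to $Q$.
The local Fefferman--Stein inequality, the maximal theorem, and the
Sobolev--Poincar\'e inequality give
\[
E_q(Q)\lesssim\av{f_Q^\sharp}_{\widetilde q,Q}
\lesssim\|f\|_{\BMO}^{1-s}\av{f^\sharp_Q}_{s\widetilde q,Q}^s
\lesssim\|f\|_{\BMO}^{1-s}E_{s\widetilde q}(Q)^s
\lesssim\|f\|_{\BMO}^{1-s}\ell(Q)^s\av g_{p,Q}^s.
\]
Hence $N_q^s\lesssim\|f\|_{\BMO}^{1-s}M_\rho(g^s)$ as well.

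\emph{Case 3: $k=1$ and $f\in X$.} Let $f^{[y]}:=\max\{-y,\min\{f,y\}\}$. Define
\[
u_Q:=\sup_{R\supset Q}(f\one_R)^*(\lambda|R|)<\infty,\qquad u:=\sup_Qu_Q\one_Q.
\]
Then $|f|\le u$ almost everywhere and
$|\{u>y\}|\le\lambda^{-1}|\{|f|>y\}|$, so $\|u\|_X\lesssim\|f\|_X$. At a point
$x$, we split $f$ at a height $y\ge u(x)$.

We begin with the part of $f$ above this height. Let
$\delta_R:=u_R-u_{\widehat R}$, and let $\phi_R$ be the indicator function of
$R\cap\{u_{\widehat R}<|f|<u_R\}$. Then $\sum_R\phi_R\le1$. If $\delta_R>0$,
then $|f|\ge u_R$ on a subset of $R$ of measure at least $\lambda|R|$, and
$|f|\le u_{\widehat R}$ on one of measure at least $\frac34|R|$. The Poincar\'e
inequality for the truncation of $|f|$ between these two levels gives
$\delta_R\lesssim\ell(R)\av{\phi_Rg}_R$.

Let $v:=\sup_R\av{\phi_Rg}_R\one_R$. Linearizing the supremum as before and
using \eqref{ops}, we get $\|v\|_Y\le2\|g\|_Y$. On $R$, we have
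$\delta_R\lesssim\min\{u,\ell(R)v\}$. If $x\in Q$ and $y\ge u(x)$, then, on $Q$,
\[
|f-f^{[y]}|\le u-u_Q\le\sum_{R\subset Q}\delta_R\one_R.
\]
Thus Lemma \ref{lhed} gives
\[
E_q(f-f^{[y]},Q)\lesssim\ell(Q)^t\av{u^{1-t}v^t}_{r(t),Q},\qquad t\in(0,1].
\]
With $t=s$, this shows that the part $f-f^{[y]}$ contributes at most
$CM_r(u^{1-s}v^s)(x)$ to $N_q^s(x)$. Next use the same estimate with $q=1$ and
$t\in\{t_0,1\}$, where $t_0:=\min\{s/2,1/4\}$, and put $\tau:=\frac n{n+t_0}$.
By \eqref{sum}, the contribution to $A_1^s(x)$ is at most
$\frac C{1-s}[M_\tau u(x)]^{1-s}[M_\tau v(x)]^s$, with $C=C_n$ if $s\ge1/2$. Both
bounds have the required norms.

We turn to $f^{[y]}$. On $\{u=0\}$, take $y=0$. Let $\Lambda:=2^{1/(1-s)}$ and
\[
\Omega_j:=\{\Lambda^j<u\le\Lambda^{j+1}\},\qquad
f_j:=f^{[\Lambda^{j+1}]}-f^{[\Lambda^j]},\qquad g_j:=|\nabla f_j|.
\]
Then $g_j=g\one_{\{\Lambda^j<|f|<\Lambda^{j+1}\}}$. On $\Omega_j$, take
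$y=\Lambda^{j+1}$, so that $f^{[y]}=\sum_{i\ge0}f_{j-i}$. Note that
\[
\|f_{j-i}\|_\infty^{1-s}\le2^{1-i}\Lambda^{j(1-s)}.
\]
By the Poincar\'e inequality,
\[
\sum_{\ell(Q)=\ell}E_1(f_{j-i},Q)\one_Q\lesssim
\min\Big\{\|f_{j-i}\|_\infty,\ \ell\sum_{\ell(Q)=\ell}\av{g_{j-i}}_Q\one_Q\Big\}.
\]
The map $h\mapsto h^{**}$ is subadditive, so \eqref{sum} gives
\[
[A_1^s(f_{j-i})]^{**}\lesssim\frac{2^{-i}\Lambda^{j(1-s)}}{s(1-s)}(g_{j-i}^{**})^s.
\]
Moreover, for $h\in L^1+L^\infty$,
\[
\frac d{dt}\big[t\,h^{**}(t)^s\big]\le(1-s)h^{**}(t)^s+h^*(t)^s.
\]
Therefore, if $\Omega_j'\subset\Omega_j$ has finite measure $m_j$, then
\[
\one_{\Omega_j'}A_1^s(f_{j-i})\prec\frac Cs\,2^{-i}\Lambda^{j(1-s)}
\left[(g_{j-i}^{**})^s+\frac{(g_{j-i}^*)^s}{1-s}\right]\one_{(0,m_j)}.
\]
Fix $i$ and form the direct sum over finitely many $j$. We have
\[
\Big\|\bigoplus_j\Lambda^j\one_{(0,m_j)}\Big\|_X\le\|u\|_X,\qquad
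\Big\|\bigoplus_jg_{j-i}^*\Big\|_Y\le\|g\|_Y.
\]
Apply \eqref{H} to the first term in the bracket and $Z_s\hookrightarrow B$ to
the second. Then use the Fatou property and sum over $i$. This proves the bound
for $A_1^s$, including \eqref{quant}.

It remains to bound $N_q^s$. If $rs\le1$, then $\frac1{sq}\ge1-\frac1n$. The
Sobolev--Poincar\'e inequality for $W^{1,1}$ gives
\[
E_q(f_{j-i},Q)\lesssim\|f_{j-i}\|_\infty^{1-s}\av{f_{j-i}-P_Qf_{j-i}}_{sq,Q}^s
\lesssim2^{-i}\Lambda^{j(1-s)}\ell(Q)^s\av{g_{j-i}}_Q^s.
\]
Since $(Mg_{j-i})^*\lesssim g_{j-i}^{**}$, we conclude from \eqref{H} as above.

If $rs>1$, no splitting is needed. Put $\Phi:=|f|^{1/s}\operatorname{sgn}f$.
Then $|f(x)-f(z)|\le2|\Phi(x)-\Phi(z)|^s$ and
$\frac1{rs}=\frac1{sq}+\frac1n$. Apply the Sobolev--Poincar\'e inequality for
$W^{1,rs}$ to the truncations of $\Phi$, and use Fatou's lemma. This gives
\[
E_q(Q)\lesssim\ell(Q)^s\av{|f|^{1/s-1}g}_{rs,Q}^s.
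\]
Hence $N_q^s\lesssim M_r(|f|^{1-s}g^s)$, which completes the proof.
\end{proof}

\subsection{Necessity}

Fix $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,0]$ and
$\zeta(t)=t^{k-1}$ for $t\ge\frac1{2k}$. Fix $\chi\in C_{\rm c}^\infty$ equal to
$1$ on $[0,2k+1]^n$. For $\epsilon\in(0,1]$, let
\[
\varphi_\epsilon(x):=\chi(x)\epsilon^{k-1}\zeta(x_1/\epsilon).
\]
The functions $\varphi_\epsilon$ are bounded in $L^1\cap L^\infty$. Also,
$\|\nabla^k\varphi_\epsilon\|_{L^1}\lesssim1$ and
$\|\nabla^k\varphi_\epsilon\|_{L^\infty}\lesssim1/\epsilon$. Hence
\begin{equation}\label{maj}
\varphi_\epsilon\prec C\one_{(0,1)},\qquad
|\nabla^k\varphi_\epsilon|\prec C\epsilon^{-1}\one_{(0,\epsilon)}.
\end{equation}

Let $x=(-d,x')$ with $\epsilon\le d\le2$ and $x'\in[0,1]^{n-1}$. Suppose that
$1+\frac1{2k}\le kh_1/d\le1+\frac1k$ and $h'\in[0,d]^{n-1}$. Then
$\varphi_\epsilon(x+jh)=0$ for $0\le j<k$, while
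$\varphi_\epsilon(x+kh)\ge(d/2k)^{k-1}$. These $h$ have length $\sim d$ and form
a set of measure $\sim d^n$. Therefore, uniformly in $s$ and $\epsilon$,
\begin{equation}\label{layer}
\DD\varphi_\epsilon(-\epsilon-t,x')\gtrsim(\epsilon+t)^{k(1-s)-1},
\qquad t\in(0,1),\ x'\in[0,1]^{n-1}.
\end{equation}
For large $|x|$, consider instead those $h$ with $x+kh\in[1,2]^n$. As in
\cite[Lemma 5.1]{HLYY}, the points $x+jh$ with $j<k$ lie outside the support of
$\varphi_1$, and so $\DD\varphi_1(x)\gtrsim|x|^{-n/r}$. Thus
\begin{equation}\label{tail}
(\DD\varphi_1)^*(t)\gtrsim\min\{1,t^{-1/r}\}.
\end{equation}

\begin{lemma}\label{lsup}
If \eqref{GN} holds with constant $C_0$, then, for every finite family of blocks,
\[
\Big\|\bigoplus_ia_i^{1-s}b_i^sD_{m_i}(\DD\varphi_{\epsilon_i})^*\Big\|_B
\le C_{n,k}C_0\Big\|\bigoplus_ia_i\one_{(0,m_i)}\Big\|_X^{1-s}
\Big\|\bigoplus_i\frac{b_i}{\epsilon_i}\one_{(0,\epsilon_im_i)}\Big\|_Y^s.
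\]
\end{lemma}

\begin{proof}
Let $\rho_i:=\eta(a_i/b_i)^{1/k}$ and $n_i:=\lfloor m_i\rho_i^{-n}\rfloor$, where
$\eta>0$ is so small that $n_i\rho_i^n\ge m_i/2$ for all $i$. The function
$\psi_i:=a_i\varphi_{\epsilon_i}(\cdot/\rho_i)$ satisfies
\[
|\nabla^k\psi_i|=\eta^{-k}b_i|\nabla^k\varphi_{\epsilon_i}|(\cdot/\rho_i),\qquad
\DD\psi_i=\eta^{-sk}a_i^{1-s}b_i^s(\DD\varphi_{\epsilon_i})(\cdot/\rho_i).
\]
Let $f$ be the sum, over all $i$, of $n_i$ translates of $\psi_i$ with disjoint
supports. By \eqref{maj}, the right-hand side of \eqref{GN} is at most
$\eta^{-sk}$ times that of the lemma.

Given $L>0$, place the translates very far apart. If $x$ is within distance $L$
of the center of one translate and $|h|\le L$, then no other translate
contributes to $\Delta_h^kf(x)$. Thus $\|\DD f\|_B$ is at least the norm of the
direct sum of $n_i$ copies of each $\DD\psi_i$, truncated to $|x|,|h|\le L$. Let
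$L\to\infty$, use (F1), and cancel $\eta^{-sk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
It remains to prove necessity. Assume \eqref{GN}. Let $u,v\ge0$ be simple
functions with positive values $a_i,b_i$ on disjoint sets of measures $m_i$, and
zero elsewhere. Put $h:=u^{1-s}v^s$. By Lemma \ref{lsup} with $\epsilon_i=1$ and
\eqref{tail}, the function
\[
w:=\bigoplus_ia_i^{1-s}b_i^s\min\{1,(m_i/t)^{1/r}\}
\]
satisfies $\|w\|_B\lesssim\|u\|_X^{1-s}\|v\|_Y^s$. Now
$|\{w>y\}|=y^{-r}\int_{\{h>y\}}h^r$. Thus \eqref{wk}, applied to $h^r$, and (F2)
give $(M_rh)^*\lesssim w^*$. By the Fatou property, $M_r:Z_s\to B$ is bounded.

If $k=1$, then Lemma \ref{lsup} and \eqref{layer} give \eqref{J}. By Lemma
\ref{lH}, \eqref{H} holds.

Finally, \eqref{GNB} implies \eqref{GN} with $X=L^\infty$, so
$M_r:Y^{1/s}\to B$ is bounded. If $k=1$, apply \eqref{H} with the single
interval $(0,m)$, and let $m\to\infty$. This gives
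$\|(v^{**})^s\|_B\lesssim\|v\|_Y^s$. By (F2), $M_{1/s}:Y^{1/s}\to B$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{tZ}}\label{sZ}

The main point is to identify when \eqref{H} holds for the
Calder\'on--Lozanovski\u{\i} target.

\begin{proposition}\label{pG}
Inequality \eqref{H} holds with $B=Z_s$ if and only if $\alpha_G<1$. In this
case $H\le\frac C{s(1-s)}$, with $C$ independent of $s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lH}, we may work with \eqref{J}. By (F3),
$G'=X^{1/2}(Y')^{1/2}$. Duality and approximation by simple functions give, for
$\tau\ge1$,
\begin{equation}\label{dual}
\tau^{-1}\|D_\tau\|_{G\to G}=\sup\sum_im_i(a_ia_i'b_ib_i')^{1/2}.
\end{equation}
Here the supremum is over all finite families for which each of the norms
\begin{equation}\label{four}
\begin{gathered}
\Big\|\bigoplus a_i\one_{(0,m_i)}\Big\|_X,\qquad
\Big\|\bigoplus\tau a_i'\one_{(0,m_i/\tau)}\Big\|_{X'},\\
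\Big\|\bigoplus\tau b_i\one_{(0,m_i/\tau)}\Big\|_Y,\qquad
\Big\|\bigoplus b_i'\one_{(0,m_i)}\Big\|_{Y'}
\end{gathered}
\end{equation}
is at most $1$.

Suppose first that $\alpha_G=1$. Then \eqref{dual} equals $1$ for every
$\tau\ge e$. Choose a family whose sum is at least $1/2$, and put
$x_i:=m_ia_ia_i'$ and $y_i:=m_ib_ib_i'$. By (F1), $\sum x_i\le1$ and
$\sum y_i\le1$. The Cauchy--Schwarz and H\"older inequalities give
\[
\frac14\le\Big(\sum_ix_i^{1-s}y_i^s\Big)\Big(\sum_ix_i^sy_i^{1-s}\Big)
\le\sum_ix_i^{1-s}y_i^s.
\]
Let $U_i(t):=\frac{a_i'm_i}{t\log\tau}\one_{(m_i/\tau,m_i)}(t)$. Then
$U_i\le\tau a_i'$ and $\int U_i=a_i'm_i$. Hence
$U_i\prec\tau a_i'\one_{(0,m_i/\tau)}$ and $\|\bigoplus U_i\|_{X'}\le1$. Take
$\epsilon_i=1/\tau$ in \eqref{J}, and pair the function on its left with
$\bigoplus U_i^{1-s}(b_i')^s$. We obtain
\[
H_0\ge(\log\tau)^s\sum_ix_i^{1-s}y_i^s\ge\tfrac14(\log\tau)^s.
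\]
Letting $\tau\to\infty$ shows that $H_0=\infty$.

Suppose now that $\alpha_G<1$. Then \eqref{dual} is at most $C\tau^{-\delta}$
for some $\delta>0$. Normalize the two norms on the right of \eqref{J} to be
$1$, and put $e_i:=\epsilon_im_i$ and $\mu_i:=b_im_i$. By (F3), we must bound
\[
\Sigma:=\sum_i\int_0^{m_i}a_i^{1-s}\left[\frac{\mu_i}{\max\{e_i,t\}}\right]^s
U_i(t)^{1-s}V_i(t)^s\,dt,
\]
where $\|\bigoplus U_i\|_{X'}\le1$ and $\|\bigoplus V_i\|_{Y'}\le1$. By the
Hardy--Littlewood rearrangement inequality, we may assume that $U_i$ and $V_i$
are non-increasing on $(0,m_i)$.

By H\"older's inequality, the ranges $t<e_i$ contribute at most $1$. For the
remaining ranges, discard the indices with $e_i=m_i$ or $V_i(e_i)=0$, and put
\[
\gamma_i:=V_i(e_i),\qquad T_{i,\nu}:=|\{V_i>2^{-\nu-1}\gamma_i\}|.
\]
Then $\sum_i\mu_i\gamma_i\le1$ and, for $t>e_i$,
\[
V_i(t)^s\le\sum_{\nu\ge0}(2^{-\nu}\gamma_i)^s\one_{(0,T_{i,\nu}]}(t).
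\]
Cover $(e_i,T_{i,\nu}]$ by the intervals
$(2^{-l-1}T_{i,\nu},2^{-l}T_{i,\nu}]$ with $l\ge0$ and $2^{-l}T_{i,\nu}>e_i$.
H\"older's inequality on each of them gives
\[
\Sigma\le1+\sum_{\nu,l\ge0}\ \sum_{i:\,2^{-l}T_{i,\nu}>e_i}x_i^{1-s}y_i^s,
\]
where $x_i:=a_i\int_0^{2^{-l}T_{i,\nu}}U_i$ and $y_i:=2^{-\nu}\mu_i\gamma_i$.

Fix $\nu$ and $l$, and let $i$ run over the indices of the inner sum. Then
$\sum x_i\le1$ and $\sum y_i\le2^{-\nu}$. Apply \eqref{dual} with $\tau=2^l$ and
with $(m_i,a_i,a_i',b_i,b_i')$ replaced by
\[
\Big(T_{i,\nu},\ a_i,\ \frac1{T_{i,\nu}}\int_0^{T_{i,\nu}/\tau}U_i,\
\frac{\mu_i}{T_{i,\nu}},\ 2^{-\nu-1}\gamma_i\Big).
\]
The four norms in \eqref{four} are at most $1$. For the first and the last, this
follows from the lattice property. The other two functions are obtained from
$U_i$ and $b_i\epsilon_i^{-1}\one_{(0,e_i)}$ by averaging over
$(0,T_{i,\nu}/\tau)$. Consequently, $\sum_i(x_iy_i)^{1/2}\lesssim2^{-l\delta}$.

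With $\kappa:=\min\{s,1-s\}$, H\"older's inequality now gives
\[
\sum_ix_i^{1-s}y_i^s\le\Big[\sum_i(x_iy_i)^{1/2}\Big]^\kappa
\Big(\sum_ix_i\Big)^{1-s-\kappa/2}\Big(\sum_iy_i\Big)^{s-\kappa/2}
\lesssim2^{-l\delta\kappa}2^{-\nu s/2}.
\]
The sum over $l$ and $\nu$ is $\lesssim(\kappa s)^{-1}$, which is finite and is
$\lesssim(1-s)^{-1}$ for $s\ge1/2$.

For $s<1/2$, we improve this by using the decay in $l$ more efficiently.
Averaging shows that the $x_i$ for different $l$ need not be summable, so we use
instead the sharper quantities
$\widetilde x_{i,l}:=a_i\int_{2^{-l-1}T_{i,\nu}}^{2^{-l}T_{i,\nu}}U_i\le x_i$,
which the same application of H\"older's inequality provides. They satisfy
$\sum_{i,l}\widetilde x_{i,l}\le1$. With $\kappa=s$, H\"older's inequality in $l$
then bounds the sum over $l$ by
\[
C2^{-\nu s/2}\sum_l2^{-l\delta s}\Big(\sum_i\widetilde x_{i,l}\Big)^{1-3s/2}
\le C2^{-\nu s/2}\Big(\sum_l2^{-2l\delta/3}\Big)^{3s/2}\lesssim2^{-\nu s/2}.
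\]
Summing over $\nu$ gives $\Sigma\lesssim1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tZ}]
By (F2), $M_r$ is bounded on $Z_s$ if and only if $\alpha_{Z_s}<1/r$. Hence (i)
follows from Theorem \ref{tB} and Proposition \ref{pG}. Since
$\alpha_{Y^{1/s}}=s\alpha_Y$, part (ii) follows from Theorem \ref{tB}(iii). The
last assertion holds because $|h|\le M_rh$.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{sA}

Put $Z_0:=X$ and $Z_1:=Y$. If $s=(1-\theta)s_0+\theta s_1$, then the definition
of $Z_s$ gives
\begin{equation}\label{reit}
\|h_0^{1-\theta}h_1^\theta\|_{Z_s}\le\|h_0\|_{Z_{s_0}}^{1-\theta}\|h_1\|_{Z_{s_1}}^\theta.
\end{equation}
We first treat the endpoint $q=1$.

\begin{proposition}\label{pA}
If \eqref{b} holds, then $\|A_1^s\|_{Z_s}\lesssim(1-s)^{-1}\mathcal N_s$,
uniformly for $s\in[1/2,1)$.
\end{proposition}

\begin{proof}
For $k=1$, combine \eqref{quant} with Proposition \ref{pG}. Let $k\ge2$. Put
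$c(Q):=\ell(Q)^{-1/2}E_1(Q)$. Let $\mathcal G_L$ consist of all $Q$ such that
$c(Q)>0$ and $c(R)\le2^Lc(Q)$ for all $R\supset Q$. We claim that there are
functions $0\le\widetilde\phi_Q\le\one_Q$, $Q\in\mathcal G_L$, with
\begin{equation}\label{pack2}
\sum_{Q\in\mathcal G_L}\widetilde\phi_Q\lesssim L,\qquad
E_1(Q)\lesssim\ell(Q)^k\av{\widetilde\phi_Qg}_Q.
\end{equation}

Fix a small $\eta>0$ and $L_0\in\mathbb N$ with $2^{L_0}\ge(\lambda\eta)^{-1}$.
Put $\mathcal F:=\mathcal F_{L+L_0}$. Let $Q\in\mathcal G_L$ and $R\subset Q$, and
let $R'$ maximize $\ell(R')^{-1/2}\omega(R')$ among the cubes with
$R\subset R'\subset Q$. Since $\omega\le\lambda^{-1}E_1$, either this maximum is
at most $\eta c(Q)$, or $R'\in\mathcal F$. Hence
\[
\omega(R)\le\eta\ell(R)^{1/2}c(Q)+\sum_{R'\in\mathcal F,\,R\subset R'\subset Q}
\left[\frac{\ell(R)}{\ell(R')}\right]^{1/2}\omega(R').
\]
Inserting this into \eqref{med} with $q=1$, we get
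\[
E_1(Q)\le C\eta E_1(Q)+C\sum_{R'\in\mathcal F,\,R'\subset Q}\frac{|R'|}{|Q|}\omega(R').
\]
Choose $\eta$ so that $C\eta\le1/2$. Lemma \ref{lpack} then gives \eqref{pack2}
with
\[
\widetilde\phi_Q:=\frac12\sum_{R'\in\mathcal F,\,R'\subset Q}
\left[\frac{\ell(R')}{\ell(Q)}\right]^k\phi_{R'}.
\]

Let $s_*:=\frac1{2k}$ and $h:=N_1^{s_*}=\sup_Qc(Q)\one_Q$. Proposition
\ref{psuf} with $q=1$ gives $\|h\|_{Z_{s_*}}\lesssim\mathcal N_{s_*}$. Define
$\theta$ by $s=(1-\theta)s_*+\theta$.

For $m\in\mathbb N$, consider the cubes $Q\ni x$ with
$2^{-m}h(x)<c(Q)\le2^{1-m}h(x)$. They belong to $\mathcal G_m$. Since
$c(Q)\lesssim\ell(Q)^{k-1/2}Mg(x)$, for almost every $x$ there is a smallest such
cube $Q_m(x)$, unless there is none. Let
$v_m(x):=\ell(Q_m(x))^{-k}E_1(Q_m(x))$ in the first case, and $v_m(x):=0$ in the
second. Because $sk\ge1$, these cubes contribute at most
$C[2^{1-m}h(x)]^{1-\theta}v_m(x)^\theta$ to $A_1^s(x)$.

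Put $\beta:=2^{\theta-1}$. By Jensen's inequality,
\[
A_1^s\lesssim h^{1-\theta}\sum_m\beta^{m-1}v_m^\theta
\le\frac{h^{1-\theta}v^\theta}{1-\beta},
\]
where
\[
v:=(1-\beta)\sum_m\beta^{m-1}v_m=(1-\beta)^2\sum_L\beta^{L-1}\sum_{m\le L}v_m.
\]
Apply \eqref{pack2} and \eqref{ops}, with $\psi_Q$ the indicator function of
$\{x:Q=Q_m(x)\text{ for some }m\le L\}$. This gives
$\|\sum_{m\le L}v_m\|_Y\lesssim L\|g\|_Y$, and hence $\|v\|_Y\lesssim\|g\|_Y$.
Since $1-\beta\sim1-s$, the proposition follows from \eqref{reit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
We begin with the upper bounds. Choose $s_0\in(0,1)$ such that
$n(1-s+s\alpha_Y-\frac1q)<sk$ for all $s\in[s_0,1]$. For each fixed
$s\in[s_0,1)$, Propositions \ref{psuf} and \ref{pG} give
$\|N_q^s\|_{Z_s}\lesssim\mathcal N_s$. Let $s_2:=\frac{1+s_0}2$ and
$s\in[s_2,1)$.

If $\alpha_Y<1$, choose $p\ge1$ with $\alpha_Y<\frac1p$ and
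$n(\frac1p-\frac1q)<k$. By the Sobolev--Poincar\'e inequality, on $Q$ we have
\[
E_q(Q)\lesssim\min\{\ell(Q)^{s_0k}N_q^{s_0},\ \ell(Q)^kM_pg\}.
\]
Now \eqref{dy}, \eqref{sum}, and \eqref{reit} give $C(s)\lesssim(1-s)^{-1/q}$.

If $\alpha_Y=1$, then $r(s)\le r(s_0)<1$. By \eqref{tel} and Lemma \ref{lhed},
$N_q^s\lesssim M_{r(s_0)}(A_1^s)$. Thus \eqref{dy}, Lemma \ref{lgl}, (F2), and
Proposition \ref{pA} give $C(s)\lesssim(1-s)^{-1}$.

If $\alpha_X<1/q$, fix $s_1\in(s_2,1)$. By \eqref{tel}, for almost every $x\in Q$,
\[
E_q(Q)+|f(x)-P_Qf(x)|\lesssim\min\{M_qf(x),\ \ell(Q)^{s_1k}N_q^{s_1}(x)\}.
\]
Then \eqref{dy0}, \eqref{sum}, and \eqref{reit} give $C(s)\lesssim s^{-1/q}$ for
$s\le s_2$.

For the lower bounds, take $\varphi\in C_{\rm c}^\infty$ equal to $x_1^k$ near
$Q_0:=[1,2]^n$. On $Q_0$, we have $\Delta_h^k\varphi=k!h_1^k$ for small $|h|$,
and $|\Delta_h^k\varphi|\ge1$ for large $|h|$. Moreover,
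$\|\one_{Q_0}\|_{Z_s}\ge\|\one_{Q_0}\|_{X'}^{s-1}\|\one_{Q_0}\|_{Y'}^{-s}\gtrsim1$.
Hence $C(s)\gtrsim[s(1-s)]^{-1/q}$.

Finally, let $\alpha_Y=1$ and $\tau>1$. Then $\|D_\tau\|_{Y\to Y}=\tau$. So there
is a finite family $(m_i,b_i,b_i')$ for which the last two norms in \eqref{four}
are at most $1$ and $\frac12\le\sum_im_ib_ib_i'\le1$. By (F3), write
$\bigoplus b_ib_i'\one_{(0,m_i)}=uU$ with $u,U\ge0$, $\|u\|_X\le2$, and
$\|U\|_{X'}\le1$. Let $a_i$ and $a_i'$ be the means of $u$ and $U$ over the
$i$-th piece. The Cauchy--Schwarz inequality gives $a_ia_i'\ge b_ib_i'$.

Apply Lemma \ref{lsup} with $\epsilon_i=1/\tau$, use \eqref{layer}, and pair with
$\bigoplus(a_i')^{1-s}(b_i')^s\one_{(0,m_i)}$. We obtain
\[
C(s)\gtrsim\sum_im_ib_ib_i'\int_0^1(\tau^{-1}+t)^{k(1-s)-1}\,dt.
\]
Letting $\tau\to\infty$ gives $C(s)\gtrsim(1-s)^{-1}$.
\end{proof}

\section{Applications to Specific Function Spaces}\label{sApp}

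{\bf Lebesgue spaces.} Let $p_1,p_2\in[1,\infty]$ and
$\frac1p=\frac{1-s}{p_1}+\frac s{p_2}$. Call the case
$(k,p_1,p_2)=(1,\infty,1)$ \emph{exceptional}.

\begin{theorem}
Let $X=L^{p_1}$ and $Y=L^{p_2}$, and let $B$ be an r.i.\ space.
\begin{enumerate}[\rm(i)]
\item If $p<r$ or $p=r=1$, then \eqref{GN} fails for every $B$.
\item If $p>r$ and the case is not exceptional, then \eqref{GN} holds if and
only if $L^p\hookrightarrow B$.
\item In all remaining cases, \eqref{GN} holds if and only if
$L^{p,\infty}\hookrightarrow B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $Z_s=L^p$ and $\alpha_G=\frac12(1-\frac1{p_1}+\frac1{p_2})$, so (ii) is
Theorem \ref{tZ}(i). If $h^*=m^{-1/p}\one_{(0,m)}$, then
$(M_rh)^*\sim m^{-1/p}\min\{1,(m/t)^{1/r}\}$. Let $m\to0$ in Theorem \ref{tB}.
This excludes $p<r$, and forces $t^{-1/p}\in B$ when $p=r$. The latter is
impossible for $p=1$.

In the exceptional case $p=1/s$. Apply \eqref{H} with the interval $(0,m)$ and
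$v=\epsilon^{-1}\one_{(0,\epsilon)}$, and let $\epsilon\to0$ and $m\to\infty$.
This again forces $t^{-1/p}\in B$, that is, $L^{p,\infty}\hookrightarrow B$.

Conversely, $M_r:L^p\to L^{p,\infty}$ is bounded for $p\ge r$. When $k=1$,
condition \eqref{H} holds for $B=L^{p,\infty}$. This follows from \eqref{wk} in
the exceptional case, and from Proposition \ref{pG} otherwise.
\end{proof}

{\bf Lorentz spaces.} Let $X=L^{p_1,\mu_1}$ and $Y=L^{p_2,\mu_2}$, where
$p_i\in(1,\infty)$ and $\mu_i\in[1,\infty]$. Then $Z_s=L^{p,\mu}$, with $p$ as
above and $\frac1\mu=\frac{1-s}{\mu_1}+\frac s{\mu_2}$. By Theorem \ref{tZ}, this
space is a target if and only if $n(\frac1p-\frac1q)<sk$. Thus the second indices
play no role, whereas \cite[Theorem 6.2]{HLYY} requires the corresponding
condition with $\min\{p_i,\mu_i\}$ in place of $p_i$.

\medskip
{\bf Associate pairs.} If $X=Y'$, then $Z_{1/2}=L^2$ and $G=Y$. Hence, for any
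r.i.\ space $Y$,
\[
\|\mathfrak D_q^{1/2,k}f\|_{L^2}^2\lesssim\|f\|_{Y'}\|\nabla^kf\|_Y
\]
holds if and only if $n(\frac12-\frac1q)<\frac k2$ and either $k\ge2$ or
$\alpha_Y<1$. For instance, with $q=2$ and $Y=L\log L$, the inequality holds for
every $k\ge2$ and fails for $k=1$.

\medskip
{\bf Ball Banach function spaces.} Let $k\ge2$, and let $p_1,p_2$ be as in
Theorem \ref{tP}. Let $X,Y$ be ball Banach function spaces on which $M_{p_1}$ and
$M_{p_2}$, respectively, are bounded. Suppose that $M$ is bounded on $Y$ or on
$Y'$. Then the operators in $\mathscr A$ are uniformly bounded on $Y$. Also,
$Mg<\infty$ almost everywhere for $g\in Y$; in the second case this follows from
$\int gM\one_{B(0,1)}<\infty$. Therefore Theorem \ref{tP} gives \eqref{GN} with
$B=X^{1-s}Y^s$. No convexity assumption is needed. In particular, one may take
$Y=L^1(w\,dx)$ with $w\in A_1$ and any $p_2<1$ allowed by Theorem \ref{tP}.

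\end{document}
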